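\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ein}{\boldsymbol{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{{\rm Id}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cconv}{\overline{\mathrm{conv}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The alternative Daugavet property under equivalent norms]
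{The alternative Daugavet property, numerical index 1 and lushness
under equivalent norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{alternative Daugavet property; numerical index; lush space;
slicely countably determined space; renorming; unconditional basis}
\subjclass[2020]{Primary 46B03. Secondary 46B04, 46B20, 47A12.}

\begin{abstract}
We prove that a separable real Banach space is slicely countably
determined (SCD) if and only if each of its equivalent norms with the
alternative Daugavet property has numerical index~1. In particular,
every separable real space which is not SCD can be renormed to have the
alternative Daugavet property. We also show that lushness, numerical
index~1 and the alternative Daugavet property, which coincide for spaces
with 1-unconditional bases, are three different properties for spaces
with unconditional bases.
\end{abstract}

\maketitle

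\section{Introduction}

A real Banach space $X$ has numerical index~1 when
$\max_\pm\|\Id\pm T\|=1+\|T\|$ for all operators $T\colon X\to X$. It has
the alternative Daugavet property (ADP) when this identity holds for the
operators of rank one. (Section~\ref{sec2} has the details.) The second
property can be read off from the slices of the unit ball, and it is the
part of the first one that is usually exploited. They are not the same,
as $C([0,1],\ell_2)$ shows \cite{MaOi}. Kadets, Mart\'{\i}n and Pay\'a
therefore asked for isomorphic conditions under which the ADP implies
numerical index~1; see the discussion preceding Problem~33 in \cite{KMP}.
Asplund spaces and spaces with the Radon--Nikod\'ym property were known to
qualify \cite{LMP}. Avil\'es, Kadets, Mart\'{\i}n, Mer\'{\i} and Shepelska
\cite{AKMMS} introduced the slicely countably determined (SCD) spaces for
this purpose. Their class contains the separable strongly regular spaces
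and the separable spaces without copies of $\ell_1$, and within it the
ADP even implies lushness.

Our main result is the converse, which settles the question for separable
real spaces. \emph{Such a space is SCD if and only if every equivalent
norm with the ADP has numerical index~$1$} (Corollary~\ref{cor-main}). It
rests on a renorming theorem: every separable real space which is not SCD
has an equivalent norm with the ADP and with numerical index smaller
than~1 (Theorem~\ref{thm-main}). Even the existence of a norm with the ADP
seems to be new in this generality. For separable spaces containing $c_0$
it follows from \cite{BKMM}.

The theorem also explains why a space can fail to be SCD. For a long time
all known separable examples contained a space with the Daugavet property.
Recently L\~oo and Perreau \cite{LP} found one with an unconditional
basis, which by \cite{KSSW} contains no such space. By
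Theorem~\ref{thm-main}, the failure of SCD is nevertheless always caused
by a norm of Daugavet type, provided that one uses the ADP.

Kadets, Mart\'{\i}n, Mer\'{\i} and Werner \cite[Corollary~3.2]{KMMW} proved
that the ADP, numerical index~1 and lushness are equivalent for spaces
with a 1-unconditional basis. We show that both equivalences break down
when the basis is only unconditional (Corollary~\ref{cor-three}). The
first space with numerical index~1 which is not lush appeared in
\cite{KMMS}. A stronger variant of the ADP, not considered here, is
studied in \cite{LLMPR} and, in connection with unconditional bases and
SCD sets, in \cite{RR}.

The paper is organised as follows. The definitions and the results that
we quote are collected in Section~\ref{sec2}. Section~\ref{sec3} proves
the renorming theorem and the characterisation of SCD spaces, and
Section~\ref{sec4} is devoted to unconditional bases.

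All spaces are real; the complex case is left open (see
Remark~\ref{rem-complex}). As usual, $B_X$ and $S_X$ are the closed unit
ball and the unit sphere of $X$, and $\conv$ and $\cconv$ denote the
convex hull and its closure. For $x^*\in X^*$ and $x\in X$, the operator
$x^*\otimes x$ maps $y$ to $x^*(y)x$. The \emph{slices} of a non-empty
bounded convex set $C$ are the sets
$$
S(C,x^*,\alpha)=\{x\in C: x^*(x)>\sup x^*(C)-\alpha\}
\qquad(x^*\in X^*,\ \alpha>0).
$$

\section{Basic definitions}\label{sec2}

The \emph{numerical radius} of an operator $T$ on $X$ and the
\emph{numerical index} of $X$ are
$$
v(T)=\sup\{|x^*(Tx)|: x\in S_X,\ x^*\in S_{X^*},\ x^*(x)=1\},\qquad
n(X)=\inf_{\|T\|=1}v(T).
$$
It is immediate that
\begin{equation}\label{eq-radius}
1+v(T)\leq\max_\pm\|\Id\pm T\|.
\end{equation}
Moreover, $v(T)=\|T\|$ if and only if $\max_\pm\|\Id\pm T\|=1+\|T\|$
\cite{DMPW}. The space has the \emph{alternative Daugavet property} if
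this happens for every $T$ of rank one. By \cite[Proposition~2.1]{MaOi},
this is equivalent to the following condition:
\begin{quote}
If $x\in S_X$, $\eps>0$ and $S$ is a slice of $B_X$, then
$\max_\pm\|x\pm y\|>2-\eps$ for some $y\in S$.
\end{quote}

Following \cite{BKMW}, $X$ is called \emph{lush} if, given $x,y\in S_X$
and $\eps>0$, one can find $x^*\in S_{X^*}$ such that the slice
$S=S(B_X,x^*,\eps)$ contains $x$ and $\dist(y,\conv(S\cup-S))<\eps$. By
\cite[Proposition~2.2]{BKMW} and the above,
$$
X\text{ is lush}\quad\Longrightarrow\quad n(X)=1
\quad\Longrightarrow\quad X\text{ has the ADP}.
$$

A bounded convex set $C$ is an \emph{SCD set} if it has a countable family
of slices such that every slice of $C$ contains a member of the family. A
separable Banach space is an \emph{SCD space} if all its bounded convex
subsets are SCD sets. This is an isomorphic property, and it passes to
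subspaces. We need three results from \cite{AKMMS}.
\begin{itemize}
\item[(S1)] In the definition of an SCD set, the countable family may
consist of non-empty relatively weakly open subsets of $C$
\cite[Proposition~2.18]{AKMMS}.
\item[(S2)] If a subspace $Y$ of $X$ and the quotient $X/Y$ are SCD
spaces, then so is $X$ \cite[Section~3]{AKMMS}. In particular, this
applies when $Y$ is SCD and has finite codimension.
\item[(S3)] A space with the ADP whose unit ball is an SCD set is lush
\cite[Theorem~4.4]{AKMMS}.
\end{itemize}

\section{Separable spaces}\label{sec3}

\subsection{A pair of sets which witnesses the failure of SCD}

We first extract from the definition all that will be used about spaces
which are not SCD. The argument is of Cantor--Bendixson type.

\begin{lemma}\label{lem-pair}
Let $Y$ be a separable space which is not SCD and let $0<\delta<1$. Then
there are a bounded convex set $D\subset Y$ with $0\in D$ and a non-empty
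bounded set $G\subset Y^*$ such that:
\begin{enumerate}
\item[(a)] $h(d)\geq-\delta$ for all $h\in G$ and $d\in D$;
\item[(b)] whenever $V\subset D$ is relatively weakly open, $O\subset G$
is relatively weak$^*$ open and both are non-empty, there are $d\in V$ and
$h\in O$ with $h(d)>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a bounded convex set $C\subset Y$ which is not SCD and a countable
dense subset $C_0$ of $C$. For $y\in C_0$, $m\in\N$ and $h\in Y^*$ put
\begin{align*}
G(y,m)&=\{g\in mB_{Y^*}: g(x-y)\geq-\delta\text{ for all }x\in C\},\\
C(y,h)&=\{x\in C: h(x-y)\leq1\}.
\end{align*}
Every slice $S(C,x^*,\alpha)$ contains a set $C(y,h)$ with $h\in G(y,m)$.
Indeed, take $h=-2x^*/\alpha$, $m\geq\|h\|$ and $y\in C_0$ with
$x^*(y)>\sup x^*(C)-\alpha\delta/2$.

For fixed $y$ and $m$, call $\Gamma\subset G(y,m)$ \emph{small} if there
is a countable family of non-empty relatively weakly open subsets of $C$
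such that each $C(y,h)$, $h\in\Gamma$, contains a member of the family.
Subsets and countable unions of small sets are small. If every $G(y,m)$
were small, $C$ would be SCD by (S1). So some $G_0=G(y,m)$ is not small.

The weak$^*$ topology of $G_0$ is second countable. Hence the union of
all small relatively open subsets of $G_0$ is small, and its complement
$G$ in $G_0$ is non-empty. No non-empty relatively open subset
$O=O'\cap G$ of $G$ is small, because otherwise the open set
$O'\subset O\cup(G_0\setminus G)$ would be small and so disjoint from $G$.
Consequently, for each non-empty relatively weakly open $V\subset C$ there
is $h\in O$ with $V\not\subset C(y,h)$. The sets $D=C-y$ and $G$ are as
required.
\end{proof}

From now on, open subsets of $D$ and $G$ are understood in the relative
weak and weak$^*$ topology, respectively. Property (b) allows us to
interpolate prescribed values with a bound that does not depend on their
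number.

\begin{lemma}\label{lem-interp}
Let $D$ and $G$ be as in Lemma~\ref{lem-pair}. For $j=1,\dots,n$, let
$O_j\subset G$ be non-empty and open, $\psi_j\in Y^*$ and $t_j\in[-1,1]$.
Then for every $\eps>0$ there are $w\in D-D$ and $h_j\in O_j$ such that
$$
|(\psi_j+h_j)(w)-t_j|<\eps\qquad(j=1,\dots,n).
$$
\end{lemma}

\begin{proof}
Assume first that all $t_j$ are non-negative; we find $w$ in $D$. Start
with $d=0$ and arbitrary $h_j\in O_j$. Suppose that, before step $j$,
$$
|\psi_i(d)|<\frac\eps2\ \ (1\leq i\leq n),\qquad
|h_i(d)-t_i|<\frac\eps2\ \ (i<j),\qquad
|h_i(d)|<\frac\eps2\ \ (i\geq j).
$$
The elements of $D$ which satisfy these inequalities form a convex open
set $V$. By (b) there are $e\in V$ and $h\in O_j$ with $|h(d)|<\eps/2$ and
$h(e)>1$. The segment $[d,e]\subset V$ contains a point $d'$ with
$|h(d')-t_j|<\eps/2$. Replace $d$ by $d'$ and $h_j$ by $h$. After $n$
steps, $w=d$ works.

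In general, apply this with $\eps/2$ to the positive parts $t_j^+$ to get
$w^+$. Shrink the sets $O_j$ so that the resulting inequalities hold on
all of them, and apply it again to the negative parts $t_j^-$ to get
$w^-$. Then take $w=w^+-w^-$.
\end{proof}

\subsection{Every separable non-SCD space has a norm with the ADP and
numerical index less than 1}

\begin{theorem}\label{thm-main}
Let $X$ be a separable real Banach space which is not SCD. Then $X$ admits
an equivalent norm $\tn{\cdot}$ with the ADP for which there is an
operator $T$ such that $T+\Id$ has rank one and
$v(T)\leq\frac{39}{40}\tn{T}$.
\end{theorem}

We build the new unit ball and a norming set of functionals at the same
time. The ball is generated by points $a$, each of which carries a
component $d\in D$. Changing $d$ by means of (b) raises the value of a
functional at $a$, and this will give the ADP. By (a), on a certain part
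of the ball some functionals cannot be lowered much, and this will spoil
the numerical index. The main difficulty is to make the functionals norm
the ball exactly while everything stays bounded; it is dealt with in
Lemma~\ref{lem-dich}.

Let us fix the data. Write $X=Y\oplus\R x_0\oplus\R x_1$, and let
$s,\tau\in X^*$ be the coefficient functionals of $x_0$ and $x_1$,
respectively. By (S2), $Y$ is not SCD. We regard the elements of $Y^*$ as
functionals on $X$ which vanish at $x_0$ and $x_1$. Put $\Lambda=13$, take
$D$ and $G$ from Lemma~\ref{lem-pair} with $\delta=1/(8\Lambda)$, and fix
$h_*\in G$. Choose $r>0$ such that $s$, $\tau$ and all $h\in G$ are
bounded by $1/20$ on $rB_X$, and put
$$
U=\conv\bigl(rB_X\cup\{\pm2x_0\}\bigr),\qquad
\Psi=\{s\}\cup\Bigl\{\varphi-h_*: \varphi\in X^*,\ \sup_U|\varphi|\leq1\Bigr\}.
$$
Then $|\tau|\leq1/20$ on $U$, and for $\psi\in\Psi$ and $h\in G$ the
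functional $f=\psi+h$ satisfies
\begin{equation}\label{eq-U}
\sup_U|f|\leq2,\qquad f(x_0)=1\ \text{ if }\psi=s,\qquad
|f(x_0)|\leq\tfrac12\ \text{ if }\psi\neq s.
\end{equation}
With $R=\|x_1\|+2\sup_{u\in U}\|u\|+8\sup_{d\in D}\|d\|$, consider the
convex set
$$
\cK=\bigl\{(a,d)\in X\times D: \|a-\Lambda d\|\leq R,\ \
-\tfrac1{10}\leq\tau(a)\leq1,\ \ \Lambda|h_*(d)|<1\bigr\}.
$$
Define
$$
\ell_s(a)=\tfrac18+10(1-\tau(a)),\qquad
\ell_\psi(a)=12\quad(\psi\in\Psi\setminus\{s\}).
$$
Thus $\ell_\psi(a)\leq12$ whenever $(a,d)\in\cK$ and $\psi\in\Psi$. We say
that $(a,d)\in X\times D$ is \emph{compatible} with
$(\psi,h)\in\Psi\times G$ if
\begin{align}
|(\psi+h)(a)|&<1,\label{C1}\\
(\psi+h)(a)-\Lambda h(d)&>-\ell_\psi(a).\label{C2}
\end{align}
Each of these conditions is convex in $(a,d)$ and open in $h$.

A \emph{piece} is a pair $p=(\psi,O)$ with $\psi\in\Psi$ and $O\subset G$
non-empty and open. We write $f\in p$ if $f=\psi+h$ for some $h\in O$. A
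\emph{subpiece} of $p$ is a piece $(\psi,O')$ with $O'\subset O$. A
\emph{configuration} $(\cA,\cP)$ consists of a finite non-empty set
$\cA\subset\cK$ and a finite non-empty set $\cP$ of pieces, such that every
element of $\cA$ is compatible with $(\psi,h)$ whenever $(\psi,O)\in\cP$
and $h\in O$. The set of first coordinates of $\cA$ is denoted by $A$, and
likewise for $\cA'$ and $\cA_n$. A configuration $(\cA',\cP')$
\emph{extends} $(\cA,\cP)$ if $\cA\subset\cA'$ and every piece in $\cP$ has
a subpiece in $\cP'$.

To produce an extension it suffices to give a finite set $\cA'$ with
$\cA\subset\cA'\subset\cK$ and finitely many pairs $(\psi,h)$ compatible
with all elements of $\cA'$, in such a way that every $(\psi,O)\in\cP$ is
represented by a pair with $h\in O$. One then replaces each $h$ by a small
neighbourhood. Any finite number of strict inequalities satisfied by
$\psi+h$ at given points can be retained on the resulting piece.

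The proof of the theorem needs two kinds of extensions.

\begin{lemma}\label{lem-raise}
Let $(\cA,\cP)$ be a configuration, $a\in A$, $p\in\cP$ and $\eps>0$. Then
there are an extension $(\cA',\cP')$, points $a_1,\dots,a_k\in A'$ and
subpieces $p_1,\dots,p_k\in\cP'$ of $p$ such that
$$
\dist(a,\conv\{a_1,\dots,a_k\})<\eps\qquad\text{and}\qquad
|f(a_i)|>1-\eps\quad(f\in p_i).
$$
\end{lemma}

\begin{proof}
Let $(a,d)\in\cA$ and $p=(\psi,O)$. Choose a representative pair for each
piece in $\cP$. Choose also $\eta>0$ and a non-empty open set
$O_0\subset O$ with
$$
(\psi+h)(a)-\Lambda h(d)>-\ell_\psi(a)+\eta\qquad(h\in O_0).
$$
For $e\in D$ put $a(e)=a+\Lambda(e-d)$, so that
$a(e)-\Lambda e=a-\Lambda d$ and $\tau(a(e))=\tau(a)$. Let $V$ be the set
of those $e\in D$ for which $\Lambda|h_*(e)|<1$,
$\Lambda|\psi(e-d)|<\eta$, and $(a(e),e)$ is compatible with all the
representatives. It is convex and open, and it contains $d$. If $e\in V$
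and $h\in O_0$, then $(a(e),e)\in\cK$ and
\begin{equation}\label{eq-cap}
(\psi+h)(a(e))-\Lambda h(e)
=(\psi+h)(a)-\Lambda h(d)+\Lambda\psi(e-d)>-\ell_\psi(a(e)).
\end{equation}
In particular, $h(e)>1$ implies $(\psi+h)(a(e))>\Lambda-12=1$.

By (b), the set $\{e\in V: h(e)>1\text{ for some }h\in O_0\}$ meets every
weak neighbourhood of $d$, so $d$ lies in its closed convex hull. Hence
there are $e_i\in V$, $h_i\in O_0$ and convex coefficients $\mu_i>0$
($1\leq i\leq k$) with
$$
h_i(e_i)>1\qquad\text{and}\qquad
\Lambda\Bigl\|\sum_i\mu_i(e_i-d)\Bigr\|<\eps.
$$
For each $i$, the continuous function
$$
t\longmapsto\max_j\bigl|(\psi+h_j)\bigl(a((1-t)d+te_i)\bigr)\bigr|
$$
is smaller than $1$ at $t=0$ and larger than $1$ at $t=1$. Take
$t_i\in(0,1)$ at which its value lies in $(1-\eps,1)$, and put
$d_i=(1-t_i)d+t_ie_i\in V$ and $a_i=a(d_i)$.

The pairs $(a_i,d_i)\in\cK$ are compatible with the representatives,
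because $d_i\in V$. They are compatible with every $(\psi,h_j)$ by the
choice of $t_i$ and \eqref{eq-cap}. The elements of $\cA$ are compatible
with $(\psi,h_j)$ because $h_j\in O$. We thus obtain an extension. As
$p_i$ we take the piece around an $h_j$ at which the maximum for $a_i$ is
attained. Finally, $c=\sum_i\mu_i/t_i\geq1$ and
$$
\Bigl\|\sum_i\frac{\mu_i}{c\,t_i}\,a_i-a\Bigr\|
=\frac\Lambda c\Bigl\|\sum_i\mu_i(e_i-d)\Bigr\|<\eps.\qedhere
$$
\end{proof}

\begin{lemma}\label{lem-dich}
Let $(\cA,\cP)$ be a configuration, $x\in X$ and $0<t<1$. Then there is an
extension $(\cA',\cP')$ for which at least one of the following holds:
\begin{enumerate}
\item[(i)] there is $p\in\cP'$ such that $|f(x)|>1$ for all $f\in p$;
\item[(ii)] $tx\in\conv(A'\cup-A')$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|f(x)|>1$ for some $f$ in some piece of $\cP$, we get (i) by passing
to a subpiece. So assume that $|f(x)|\leq1$ for all such $f$, and put
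$Q=\conv(U\cup A\cup-A)$.

$(1)$ \emph{The point $x$ is not in the closure of $Q$.} Take
$\varphi\in X^*$ with $\sup_Q|\varphi|<1<\varphi(x)$. Then
$\psi=\varphi-h_*$ belongs to $\Psi\setminus\{s\}$ and $\psi+h_*=\varphi$.
Every $(a,d)\in\cA$ is compatible with $(\psi,h_*)$, since
$|\varphi(a)|<1$ and $\varphi(a)-\Lambda h_*(d)>-2$. Adding a small piece
around $(\psi,h_*)$ gives (i).

$(2)$ \emph{The point $x$ is in the closure of $Q$.} As $0\in U$ is an
interior point of $Q$, we can write
$$
tx=\mu u+\lambda_1a_1-\lambda_2a_2,
$$
where $u\in U$, $(a_1,d_1),(a_2,d_2)\in\conv\cA$, $\mu>0$,
$\lambda_1,\lambda_2\geq0$ and $\mu+\lambda_1+\lambda_2=1$. Put
$\nu_i=\lambda_i+\mu/2$, so that $\nu_1+\nu_2=1$.

Let $p_1,\dots,p_n$ be the pieces in $\cP$. For $f\in p_j$ consider the
following two conditions on $\xi\in\R$:
\begin{equation}\label{eq-int}
|\lambda_1f(a_1)+\mu f(u)+\xi|<\nu_1,\qquad
|\lambda_2f(a_2)+\xi|<\nu_2.
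\end{equation}
They define two intervals whose centres are at distance
$|f(tx)|<1=\nu_1+\nu_2$, so these intervals meet. The first contains
$-\mu f(u)$ and the second contains $0$. By \eqref{eq-U}, both therefore
meet $[-2\mu,2\mu]$. Three pairwise intersecting intervals have a common
point, so for some fixed $f\in p_j$ there is a solution
$\xi_j\in[-2\mu,2\mu]$ of \eqref{eq-int}. By continuity there are
$0<\eps<1/4$ and subpieces $p_j'$ of $p_j$ such that \eqref{eq-int} holds
whenever $f\in p_j'$ and $|\xi-\xi_j|<2\mu\eps$.

Lemma~\ref{lem-interp} provides $w\in D-D$ and $f_j=\psi_j+h_j\in p_j'$
with $|f_j(w)-\xi_j/(2\mu)|<\eps$ for all $j$. Put
$$
c_1=2u+4w,\qquad c_2=4w,\qquad
(a_i',d_i')=\frac{\lambda_i}{\nu_i}\,(a_i,d_i)+\frac{\mu}{2\nu_i}\,(c_i,0)
\quad(i=1,2).
$$
Then $tx=\nu_1a_1'-\nu_2a_2'$. To obtain (ii), it remains to check that
the pairs $(a_i',d_i')$ lie in $\cK$ and are compatible with every
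$(\psi_j,h_j)$.

Condition \eqref{C1} for these pairs is exactly \eqref{eq-int} with
$f=f_j$ and $\xi=2\mu f_j(w)$. Next, $\|c_i\|\leq R$ and
$|\tau(c_i)|\leq1/10$, so $(c_i,0)\in\cK$. Moreover,
$$
f_j(c_i)\geq-4-4(1+\eps)>-9>-\ell_{\psi_j}(c_i),
$$
so $(c_i,0)$ satisfies \eqref{C2}. The pairs $(a_i,d_i)$ also lie in $\cK$
and satisfy \eqref{C2}. By convexity, the same is true of $(a_i',d_i')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Start with $\cA_0=\{(x_1,0)\}$ and $\cP_0=\{(s,G)\}$. This is a
configuration, because $(s+h)(x_1)=0$ for all $h\in G$. Fix a countable
dense subset $X_0$ of $X$. We construct configurations $(\cA_n,\cP_n)$,
each extending the previous one, and enumerate the countably many tasks
in such a way that:
\begin{itemize}
\item for every $x\in X_0$ and $k\geq2$, Lemma~\ref{lem-dich} is applied
at some stage to $x$ and $t=1-1/k$;
\item for every $n$, $a\in A_n$, $p\in\cP_n$ and $k\in\N$,
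Lemma~\ref{lem-raise} is applied at some later stage to $a$, a subpiece of
$p$ and $\eps=1/k$.
\end{itemize}
Put $A_\infty=\bigcup_nA_n$ and $B=\cconv(A_\infty\cup-A_\infty)$. The set
$B$ is bounded and $|\tau|\leq1$ on $B$, by the definition of $\cK$.

A \emph{chain} is a sequence of pieces $p_n\in\cP_n$ ($n\geq n_0$), each
of which is a subpiece of the preceding one. Let $\Phi$ be the set of
those $f\in X^*$ which lie in the weak$^*$ closure of all the terms of some
chain. Every piece of the construction starts a chain, so by compactness
\begin{equation}\label{eq-meet}
\text{the weak$^*$ closure of every }p\in\textstyle\bigcup_n\cP_n
\text{ meets }\Phi.
\end{equation}
Each $f\in\Phi$ satisfies $|f|\leq1$ on $B$ by \eqref{C1}, and
$\|f\|\leq2/r$ by \eqref{eq-U}. If its chain has $\psi\neq s$, then
$|f(x_0)|\leq1/2$. If its chain has $\psi=s$, then \eqref{C2} and
$\Lambda h(d)\geq-1/8$ give
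\begin{equation}\label{eq-first}
f(x_0)=1,\qquad f(x_1)=0,\qquad
f(a)\geq-\tfrac14-10(1-\tau(a))\quad(a\in A_\infty).
\end{equation}
Functionals of the latter kind exist, by \eqref{eq-meet} applied to
chains starting at $(s,G)$.

\smallskip\noindent\emph{The norm.}
The formula $\tn{x}=\sup_{f\in\Phi}|f(x)|$ defines a continuous seminorm
which is at most $1$ on $B$. Let $x\in X_0$ and $\tn{x}<1$. By
\eqref{eq-meet}, alternative (i) of Lemma~\ref{lem-dich} never occurs for
$x$. Hence $(1-1/k)x\in B$ for all $k$, and so $x\in B$. By density, $B$
is the closed unit ball of $\tn{\cdot}$. Since $B$ is bounded,
$\tn{\cdot}$ is an equivalent norm.

\smallskip\noindent\emph{The ADP.}
Let $\tn{x}=1$, let $S$ be a slice of $B$ and let $\eps>0$. Replacing $S$
by $-S$ if necessary, we may assume that $S$ contains a point
$a\in A_\infty$. Take $x'\in X_0$ with $\tn{x'}>1$ and $\tn{x-x'}<\eps$.
For large $k$, alternative (ii) of Lemma~\ref{lem-dich} is impossible for
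$x'$. So there is a piece $p$ with $|f(x')|>1$ for all $f\in p$. Passing
to a subpiece, we may assume that $a\in A_n$ and $p\in\cP_n$ for the
same~$n$.

Consider the application of Lemma~\ref{lem-raise} to $a$ and a subpiece of
$p$ with parameter $1/k<\eps$. If $k$ is large, a convex combination of
the resulting points $a_i$ lies in $S$, and hence so does one of them, say
$a_1$. Take $f\in\Phi$ in the weak$^*$ closure of the corresponding piece
$p_1$. Then $|f(x')|\geq1$ and $|f(a_1)|\geq1-1/k$, whence
$$
\max_\pm\tn{x\pm a_1}\geq|f(x)|+|f(a_1)|>2-2\eps.
$$

\smallskip\noindent\emph{The operator.}
Put $T=20\,\tau\otimes x_0-\Id$. Since $x_1\in B$, the functionals in
\eqref{eq-first} show that $\tn{T}\geq20$. Since $\tn{x_0}=1$, we have
$\tn{\Id+T}\leq20$. Finally,
$$
\tn{\Id-T}=\sup\{|2f(a)-20\,\tau(a)f(x_0)|: f\in\Phi,\ a\in A_\infty\}.
$$
If $|f(x_0)|\leq1/2$, the modulus is at most $12$. Otherwise
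\eqref{eq-first} holds, and then
$$
2f(a)-20\,\tau(a)\leq4,\qquad
20\,\tau(a)-2f(a)\leq20\,\tau(a)+\tfrac12+20(1-\tau(a))=\tfrac{41}2.
$$
Now \eqref{eq-radius} yields $v(T)\leq\frac{39}2\leq\frac{39}{40}\tn{T}$.
\end{proof}

\subsection{The SCD spaces are exactly those in which the ADP always
implies numerical index 1}

\begin{corollary}\label{cor-main}
For a separable real Banach space $X$ the following are equivalent:
\begin{enumerate}
\item[(i)] $X$ is SCD.
\item[(ii)] Every equivalent norm on $X$ with the ADP is lush.
\item[(iii)] Every equivalent norm on $X$ with the ADP has numerical
index~$1$.
\item[(iv)] For every equivalent norm on $X$ with the ADP, the numerical
radius of each rank-one perturbation of the identity equals its norm.
\end{enumerate}
\end{corollary}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is (S3), and
(ii)$\Rightarrow$(iii)$\Rightarrow$(iv) is clear. If (i) fails, the
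operator $-T$ of Theorem~\ref{thm-main} shows that (iv) fails.
\end{proof}

Combining Theorem~\ref{thm-main} with (S3) once more, we can describe the
spaces which admit a norm with the ADP in terms of lushness.

\begin{corollary}
A separable real Banach space has an equivalent norm with the ADP if and
only if it has an equivalent lush norm or it is not SCD. In particular,
every separable real space with a subspace which is not SCD, such as
$L_1[0,1]$, can be renormed to have the ADP.
\end{corollary}

\begin{remark}\label{rem-complex}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) of
Corollary~\ref{cor-main} are also valid over the complex scalars
\cite{AKMMS,BKMW}. We have not been able to prove the converse in that
case. Case $(2)$ of Lemma~\ref{lem-dich} depends on a correction of size
$O(\mu)$ being sufficient. With discs in place of intervals, the
correction may have to be of size $\sqrt\mu$.
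\end{remark}

\section{Spaces with unconditional bases}\label{sec4}

\subsection{Numerical index 1 does not imply lushness for spaces with
unconditional bases}

Let $\mathcal T$ be the infinite binary tree. The \emph{binary tree space}
$E$ (see \cite{ALMT}) is the completion of $c_{00}(\mathcal T)$ under the
norm
$$
\|x\|=\sup_{t_0\in\mathcal T}\sum_{t\leq t_0}|x_t|.
$$
The unit vectors $e_t$ form a 1-unconditional basis, and along an infinite
antichain they are equivalent to the basis of $c_0$. In particular, $E$ is
isomorphic to $E\oplus c_0$.

\begin{theorem}\label{thm-tree}
The space $E$ has an equivalent norm with numerical index~$1$ which is not
lush.
\end{theorem}

We work first on $Z=\R\oplus\R\oplus E$. For $z=(\tau,s,x)\in Z$ put
$$
p(z)=|s|+\|x\|,\qquad q(z)=\tau+\tfrac12\bigl(|s|+\|x^-\|\bigr),
$$
where $x^-$ is the negative part of $x$. Both functions are continuous and
sublinear. Let
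$$
B=\{z\in Z: p(z)\leq1,\ q(z)\leq1,\ q(-z)\leq1\}.
$$

\begin{lemma}\label{lem-ball}
The set $B$ is the closed convex hull of the set $\mathcal V$ of all points
$$
\pm(1,0,\ein_F),\qquad(\pm\tfrac12,\pm1,0),\qquad
\Bigl(\pm\tfrac12,0,\sum_{t\in F}\pm e_t\Bigr),
$$
where $F$ is a finite, possibly empty, antichain and the signs are
arbitrary.
\end{lemma}

\begin{proof}
Clearly $\mathcal V\subset B$. Let $x\geq0$ be finitely supported with
$\|x\|\leq1$, and write $m_t=\sum_{t'\leq t}x_{t'}$. The sets
$F_\xi=\{t: m_t-x_t<\xi\leq m_t\}$ are finite antichains, and
$x=\int_0^1\ein_{F_\xi}\,d\xi$. It follows that $\cconv\mathcal V$ contains
the sets
$$
N=\{z: |\tau|\leq\tfrac12,\ p(z)\leq1\}\qquad\text{and}\qquad
P=\{(1,0,x): x\in B_E,\ x\geq0\}.
$$

By density and symmetry, it remains to consider $z\in B$ with $x$ finitely
supported and $\tau>1/2$. Put $\theta=2\tau-1\in(0,1]$, so that
$|s|+\|x^-\|\leq1-\theta$. Define $0\leq x'\leq x^+$ by
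$$
\sum_{t\leq t_0}x'_t=\min\Bigl\{\theta,\sum_{t\leq t_0}x_t^+\Bigr\}
\qquad(t_0\in\mathcal T).
$$
Then $\|x'\|\leq\theta$ and
$\|x-x'\|\leq\max\{\|x^-\|,\|x\|-\theta\}\leq1-\theta-|s|$. Therefore
$$
z=(\theta,0,x')+\bigl(\tfrac{1-\theta}2,s,x-x'\bigr)
\in\theta P+(1-\theta)N.\qedhere
$$
\end{proof}

The way in which $c_0$ enters the next proof is borrowed from the lush
renormings in \cite{BKMM,BKMW}.

\begin{proof}[Proof of Theorem~\ref{thm-tree}]
Choose a sequence $(g_n)\subset Z^*$ with $\sup_ng_n=q$ in which every term
occurs infinitely often. The space $W=Z\oplus c_0$ is isomorphic to $E$.
For $w=(z,u)\in W$ put
$$
G_n(w)=g_n(z)+u_n,\qquad
\tn{w}=\max\Bigl\{p(z),\ \sup_n|G_n(w)|\Bigr\}.
$$
Since $u_n\to0$, we have $\sup_n|G_n(w)|\geq\max\{q(z),q(-z)\}$. Hence
$\tn{(z,u)}\leq1$ implies $z\in B$ and $\|u\|_\infty\leq2$, while $z\in B$
implies $\tn{(z,0)}\leq1$. So $\tn{\cdot}$ is an equivalent norm; we write
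$B_W$ for its unit ball. Let $H$ be the set of the functionals
$$
f(w)=\pm s+\sum_{t\leq t_0}\pm x_t\qquad(t_0\in\mathcal T,
\text{ arbitrary signs}).
$$
Then $H\cup\{\pm G_n: n\in\N\}$ is a symmetric norming set.

\smallskip\noindent\emph{The numerical index is $1$.}
Let $T$ be an operator on $W$. Note that $|w^*(Tw)|\leq v(T)$ whenever
$\tn{w},\tn{w^*}\leq1$ and $|w^*(w)|=1$. By changing only the coordinate
$u_n$, we can write every $w\in B_W$ as a convex combination of two points
of $B_W$ at which $G_n=\pm1$. So $|G_n(Tw)|\leq v(T)$.

It remains to prove $|f(Tw)|\leq v(T)$ for $f\in H$ and $w=(z,u)\in B_W$.
By density we may assume that $u_n=0$ for $n>n_0$. The continuous affine
map
$$
Jz'=\bigl(z',\ u+(g_1(z-z'),\dots,g_{n_0}(z-z'),0,0,\dots)\bigr)
$$
sends $B$ into $B_W$ and $z$ to $w$. By Lemma~\ref{lem-ball}, it suffices
to show that $|f(TJz')|\leq v(T)$ for $z'\in\mathcal V$. This is clear if
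$z'=(\pm\frac12,\pm1,0)$, so let $z'$ be associated with an antichain $F$.
Every element of $H$ is an average of elements of $H$ whose last node
$t_0$ is as deep as we wish. We may thus assume that $t_0$ is deeper than
all the nodes of $F$.

If some node of $F$ precedes $t_0$, then $|f(Jz')|=1$ and we are done.
Otherwise $f(Jz')=0$. Take an infinite antichain $(t_k)_{k\geq1}$ of
successors of $t_0$. Each $F\cup\{t_k\}$ is an antichain, so
$z_k=z'\pm(0,0,e_{t_k})$ belongs to $\mathcal V$ for a suitable sign. The
two functionals $f\pm e_{t_k}^*$ have norm at most $1$ and modulus $1$ at
$Jz_k$. Averaging them gives $|f(TJz_k)|\leq v(T)$. As $z_k\to z'$ weakly,
we conclude that $|f(TJz')|\leq v(T)$.

\smallskip\noindent\emph{The norm is not lush.}
Put $\eps=1/10$ and consider the unit vectors $w_0=((0,1,0),0)$ and
$w_1=((1,0,0),0)$. Let $w^*$ be a norm-one functional such that
$S=S(B_W,w^*,\eps)$ contains $w_0$. Write
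$w^*=(1-\lambda)m+\lambda m'$, where $0\leq\lambda\leq1$ and $m$ and $m'$
belong to the weak$^*$ closed convex hulls of $H$ and of $\{\pm G_n\}$,
respectively. Since $|G_n(w_0)|\leq1/2$ for all $n$, we get
$\lambda<2\eps$. Hence $\tn{w^*-m}<4\eps$, and $|m|>1-5\eps=1/2$ on
$S\cup-S$.

We have $m(w)=\beta s+\sum_t\gamma_tx_t$ with $|\beta|\leq1$ and
$\|(\gamma_t)\|_{E^*}\leq1$. By 1-unconditionality, the functional
$\gamma(x)=\sum_t|\gamma_t|x_t$ also has norm at most~$1$. For $w\in B_W$,
the inequality $q(z)\leq1$ gives
$$
|m(w)|\leq|s|+\gamma(x)+2\gamma(x^-)\leq\gamma(x)+4(1-\tau).
$$
The right-hand side is a $5$-Lipschitz affine function of $w$. It vanishes
at $w_1$ and exceeds $1/2$ on $\conv(S\cup-S)$. So
$\dist(w_1,\conv(S\cup-S))\geq\eps$.
\end{proof}

\subsection{The ADP, numerical index 1 and lushness are three different
properties for spaces with unconditional bases}

Theorem~\ref{thm-tree} and (S3) imply that $E$ is not SCD, a fact due to
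L\~oo and Perreau \cite{LP}. So Theorem~\ref{thm-main} applies to $E$.
Being separable and containing $c_0$, the space $E$ also has an equivalent
lush norm \cite{BKMM}. This proves the following.

\begin{corollary}\label{cor-three}
The binary tree space, which has an unconditional basis, admits
\begin{enumerate}
\item[(a)] an equivalent lush norm;
\item[(b)] an equivalent norm with numerical index~$1$ which is not lush;
\item[(c)] an equivalent norm with the ADP whose numerical index is less
than~$1$.
\end{enumerate}
\end{corollary}

\begin{remark}
Corollary~\ref{cor-main} tells exactly how far \cite[Corollary~3.2]{KMMW}
extends over the reals. The three properties agree for all equivalent
norms on a space with an unconditional basis if and only if that space is
SCD. We do not know whether every separable real space which is not SCD
also has a norm as in Corollary~\ref{cor-three}(b).
\end{remark}

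\begin{thebibliography}{99}

\bibitem{ALMT}
T.~A.~Abrahamsen, V.~Lima, A.~Martiny and S.~Troyanski,
\emph{Daugavet- and delta-points in Banach spaces with unconditional
bases}, Trans. Amer. Math. Soc. Ser.~B \textbf{8} (2021), 379--398.

\bibitem{AKMMS}
A.~Avil\'es, V.~Kadets, M.~Mart\'{\i}n, J.~Mer\'{\i} and V.~Shepelska,
\emph{Slicely countably determined Banach spaces},
Trans. Amer. Math. Soc. \textbf{362} (2010), 4871--4900.

\bibitem{BKMM}
K.~Boyko, V.~Kadets, M.~Mart\'{\i}n and J.~Mer\'{\i},
\emph{Properties of lush spaces and applications to Banach spaces with
numerical index~1}, Studia Math. \textbf{190} (2009), 117--133.

\bibitem{BKMW}
K.~Boyko, V.~Kadets, M.~Mart\'{\i}n and D.~Werner,
\emph{Numerical index of Banach spaces and duality},
Math. Proc. Cambridge Philos. Soc. \textbf{142} (2007), 93--102.

\bibitem{DMPW}
J.~Duncan, C.~McGregor, J.~Pryce and A.~White,
\emph{The numerical index of a normed space},
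J. London Math. Soc. (2) \textbf{2} (1970), 481--488.

\bibitem{KMMS}
V.~Kadets, M.~Mart\'{\i}n, J.~Mer\'{\i} and V.~Shepelska,
\emph{Lushness, numerical index one and duality},
J. Math. Anal. Appl. \textbf{357} (2009), 15--24.

\bibitem{KMMW}
V.~Kadets, M.~Mart\'{\i}n, J.~Mer\'{\i} and D.~Werner,
\emph{Lushness, numerical index~1 and the Daugavet property in
rearrangement invariant spaces},
Canad. J. Math. \textbf{65} (2013), 331--348; arXiv:1103.1282.

\bibitem{KMP}
V.~Kadets, M.~Mart\'{\i}n and R.~Pay\'a,
\emph{Recent progress and open questions on the numerical index of Banach
spaces}, RACSAM \textbf{100} (2006), 155--182; arXiv:math/0605781.

\bibitem{KSSW}
V.~Kadets, R.~Shvidkoy, G.~Sirotkin and D.~Werner,
\emph{Banach spaces with the Daugavet property},
Trans. Amer. Math. Soc. \textbf{352} (2000), 855--873.

\bibitem{LLMPR}
J.~Langemets, M.~L\~oo, M.~Mart\'{\i}n, Y.~Perreau and A.~Rueda Zoca,
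\emph{The super alternative Daugavet property for Banach spaces},
arXiv:2504.07631.

\bibitem{LP}
M.~L\~oo and Y.~Perreau,
\emph{A Banach space with an unconditional basis which is not slicely
countably determined}, arXiv:2603.12947.

\bibitem{LMP}
G.~L\'opez, M.~Mart\'{\i}n and R.~Pay\'a,
\emph{Real Banach spaces with numerical index~1},
Bull. London Math. Soc. \textbf{31} (1999), 207--212.

\bibitem{MaOi}
M.~Mart\'{\i}n and T.~Oikhberg,
\emph{An alternative Daugavet property},
J. Math. Anal. Appl. \textbf{294} (2004), 158--180.

\bibitem{RR}
G.~Ribeiro and D.~L.~Rodr\'{\i}guez-Vidanes,
\emph{The super alternative Daugavet property, unconditional bases and SCD
geometry}, arXiv:2607.12880.

\end{thebibliography}

\end{document}
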